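\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Kil}{\mathscr{K}}
\newcommand{\Bd}[1]{\mathbb{B}(#1)}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\Sem}{\mathsf{S}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\StateSpace}{\mathscr{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\vnorm}[1]{\|#1\|_{\vee}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
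\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Products of metric spectral triples]{Products of metric spectral triples need not be metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L87, 46L89, 58B34.}
\keywords{Noncommutative metric geometry, spectral triples, external product, Monge-Kantorovich distance, Lip-norms, exact C*-algebras, property (T).}

\begin{abstract}
We show that the external product of two metric spectral triples need not be metric, even for a finitely summable triple on the CAR algebra, and we determine what causes the failure. A metric triple has a metric product with every metric triple if and only if it satisfies Kaad's matrix condition, which was only known to be sufficient. All metric triples over a C*-algebra satisfy this condition exactly when the algebra is subhomogeneous, and some triple does exactly when the algebra is exact. Over the full C*-algebra of $SL_3(\Z)$, no product of two spectral triples is metric.
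\end{abstract}
\maketitle

\section{Introduction}

A spectral triple defines a distance between the states of a C*-algebra \cite{Connes89}. When this distance induces the weak* topology, one obtains a quantum compact metric space in the sense of Rieffel \cite{Rieffel98}, and the noncommutative Gromov-Hausdorff distances \cite{Rieffel04,Latremoliere15} become available. The product of two compact metric spaces is compact, and spectral triples have a product of their own \cite{Baaj83}. It is thus natural to ask whether the product of two metric spectral triples is metric. Kaad \cite{Kaad} proved that it is under an additional hypothesis on matrix amplifications, which left the general question open. We answer it in the negative, and we show that his hypothesis is the right one.

We first fix our terms. The symbols $\odot$ and $\otimes$ denote the algebraic and the minimal tensor products, $\M_m$ is the algebra of $m\times m$ matrices, and $\StateSpace(\A)$ is the state space of $\A$.

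\begin{definition}[\cite{Connes89,Rieffel98}]
A \emph{spectral triple} $(\cA,\Hil,D)$ over a unital separable C*-algebra $\A$ consists of a faithful unital representation of $\A$ on $\Hil$, a self-adjoint operator $D$ with compact resolvent, and a dense unital *-subalgebra $\cA\subseteq\A$ whose elements preserve $\dom(D)$ and have bounded commutators with $D$. We write $\Lip(a)=\|[D,a]\|$. The triple is \emph{metric} when
\[
\mk(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a\in\cA,\ \Lip(a)\leq 1\}
\]
is a metric which induces the weak* topology on $\StateSpace(\A)$.
\end{definition}

By \cite{Rieffel98,Ozawa05}, a triple is metric if and only if $\{a\in\cA:\Lip(a)\leq1,\ \varphi(a)=0\}$ is totally bounded in norm for one, and then every, state $\varphi$.

\begin{notation}
Let $\Cc$ be a C*-algebra. For $z=\sum_i a_i\otimes c_i\in\cA\odot\Cc$, we write $\Lip_1(z)$ for the norm of $\sum_i[D,a_i]\otimes c_i$ in $\Bd{\Hil}\otimes\Cc$. When the spectral triple sits in the second factor, we write $\Lip_2$ instead. Applying a complete contraction, such as a state, to the factor $\Cc$ does not increase these seminorms.
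\end{notation}

\begin{definition}[\cite{Baaj83}]
The \emph{product} of two spectral triples $(\cA,\Hil_1,D_1)$ and $(\cB,\Hil_2,D_2)$ over $\A$ and $\B$ is the triple over $\A\otimes\B$ with algebra $\cA\odot\cB$ and the following Dirac operator. If the first triple has a grading $\gamma$, it is $D_1\otimes1+\gamma\otimes D_2$, and we proceed symmetrically if only the second one has a grading. If neither has, it is $D_1\otimes1\otimes\sigma_1+1\otimes D_2\otimes\sigma_2$, where $\sigma_1,\sigma_2$ are Pauli matrices.
\end{definition}

Conjugating by the grading, or by a Pauli matrix, shows that the seminorm of the product lies between $\max\{\Lip_1,\Lip_2\}$ and $\Lip_1+\Lip_2$. We may therefore use $\Lip_1+\Lip_2$ to decide whether the product is metric.

\begin{definition}[\cite{Kaad}]\label{d:matrix}
A spectral triple $(\cA,\Hil,D)$ over $\A$ is \emph{matrix metric} when the following two conditions hold.
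\begin{enumerate}
\item There are a state $\varphi$ and $C>0$ such that $\|z-1\otimes(\varphi\otimes\id)(z)\|\leq C\Lip_1(z)$ for all $m$ and all $z\in\cA\odot\M_m$.
\item For each $\varepsilon>0$, there are an operator system $Y$, a unital complete isometry $\iota:\A\to Y$ and a unital completely positive map $\Phi:\A\to Y$ of finite rank such that $\|((\iota-\Phi)\otimes\id)(z)\|\leq\varepsilon\Lip_1(z)$ for all $m$ and all $z\in\cA\odot\M_m$.
\end{enumerate}
\end{definition}

A matrix metric triple is metric, and the theorem of \cite{Kaad} is that the product of two matrix metric triples is matrix metric. This notion has since been used for group algebras \cite{Austad26}. Related positive results concern crossed products by the integers \cite{Hawkins13} and by groups of polynomial growth \cite{Austad25}. In the negative direction, Klisse \cite{Klisse26} recently showed that word-length triples may fail to be metric. We know of no earlier example in which the metric property is lost by taking a product, and of no earlier converse to Kaad's theorem. We prove the following.
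\begin{itemize}
\item The square of a finitely summable, metric Christensen-Ivan triple on the CAR algebra can have a state space of infinite diameter (Theorem (\ref{t:car})).
\item A metric triple has a metric product with every metric triple if and only if it is matrix metric (Theorem (\ref{t:converse})).
\item All products of metric triples over $\A$ and $\B$ are metric if and only if $\A$ or $\B$ is subhomogeneous. The algebra $\A$ has a matrix metric triple if and only if it is exact (Theorem (\ref{t:algebras})).
\item For some C*-algebras, no choice of Dirac operators gives a metric product (Theorem (\ref{t:kazhdan})).
\end{itemize}

Our method has a parallel in the work of Aguilar, Latr\'emoli\`ere and Rainone on Bunce-Deddens algebras \cite{ALR}, which builds on \cite{Aguilar15}. They construct a quantum metric one stage at a time. At each stage they take the maximum of the seminorms already chosen and of a new term $\varepsilon^{-1}\|a-\E(a)\|$, where $\E$ is a conditional expectation. The new term forces the Lipschitz ball to lie near the previous stage and does not affect that stage. Only the order unit structure is needed to pass to the limit. A term which forces compactness need not control matrix amplifications at all. We run a similar recursion with commutators of bounded rank as the new terms. They confine the Lipschitz ball just as well, yet they nearly vanish on highly entangled elements of a tensor product.

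The second section isolates the obstruction to the metric property of a product. The third section presents the example on the CAR algebra, where the conditional expectations are explicit. The fourth section carries out the recursion over an arbitrary separable C*-algebra. The fifth section deduces our characterizations, and the sixth treats groups with property (T).

\section{Ghosts and the product of two metric spectral triples}

Product states see the Lipschitz ball of a product as an equicontinuous family of functions. Compactness can thus only fail because of elements which are large in norm and almost invisible to product states.

Completing $\cA$ for the norm $\|\cdot\|+\Lip$ does not change whether a triple is metric or matrix metric, nor whether any of its products is metric. We assume from now on that $\cA$ is complete for this norm. If $z\in\cA\odot\M_m$ is self-adjoint, then $\Lip_1(e^{itz})\leq|t|\Lip_1(z)$. By Fourier inversion, for each smooth compactly supported function $f$ there is a constant $c_f$, depending only on $f$, such that
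\begin{equation}\label{eq:calculus}
f(z)\in\cA\odot\M_m\quad\text{and}\quad\Lip_1(f(z))\leq c_f\Lip_1(z).
\end{equation}

\begin{notation}
For $z\in\A\otimes\B$, we set
\[
\vnorm{z}=\sup\{|(\varphi\otimes\psi)(z)|:\varphi\in\StateSpace(\A),\ \psi\in\StateSpace(\B)\}.
\]
This is a norm, since product states separate the points of the minimal tensor product. If $z\geq0$, then $\vnorm{z}=\sup_\varphi\|(\varphi\otimes\id)(z)\|=\sup_\psi\|(\id\otimes\psi)(z)\|$.
\end{notation}

\begin{lemma}\label{l:rank}
Let $z\in\Cc\otimes\B$ be a positive contraction, and let $\B$ act unitally on a Hilbert space $\Kil$. If $p\in\Bd{\Kil}$ is a projection of rank $r$, then $\|(1\otimes p)z(1\otimes p)\|\leq r\vnorm{z}$. If $T\in\Bd{\Kil}$ is a self-adjoint contraction of rank at most $r$, then
\[
\|[1\otimes T,z]\|\leq2\sqrt{r\vnorm{z}}.
\]
\end{lemma}

\begin{proof}
Write $p$ as a sum of rank one projections $p_1,\ldots,p_r$, with vector states $\psi_1,\ldots,\psi_r$. Then
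\[
\|(1\otimes p)z(1\otimes p)\|=\|z^{1/2}(1\otimes p)z^{1/2}\|\leq\sum_{i=1}^r\|z^{1/2}(1\otimes p_i)z^{1/2}\|=\sum_{i=1}^r\|(\id\otimes\psi_i)(z)\|.
\]
This proves the first claim. Taking for $p$ the range projection of $T$, and using $z^2\leq z$, we get $\|z(1\otimes T)\|^2\leq r\vnorm{z}$. The second claim follows.
\end{proof}

The next definition is named after the ghost operators of coarse geometry \cite{Higson02,Roe14}, which play a similar role there.

\begin{definition}
A \emph{ghost} for two spectral triples with algebras $\cA$ and $\cB$ is a sequence $(z_n)_n$ of positive elements of norm one in $\cA\odot\cB$ such that $\Lip_1(z_n)+\Lip_2(z_n)$ is bounded and $\vnorm{z_n}\to0$.

A \emph{matrix ghost} for one spectral triple is a sequence of positive elements $z_n\in\cA\odot\M_{m_n}$ of norm one such that $\Lip_1(z_n)$ is bounded and $\vnorm{z_n}\to0$.
\end{definition}

\begin{theorem}\label{t:ghost}
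The product of two metric spectral triples is metric if and only if they have no ghost.
\end{theorem}

\begin{proof}
Write $\Lip=\Lip_1+\Lip_2$. If the product is metric, then a ghost has a norm convergent subsequence. Its limit $z$ satisfies $\|z\|=1$ and $\vnorm{z}=0$, which is impossible.

Assume now that there is no ghost. Slicing one factor at a time, we obtain, for $w\in\cA\odot\cB$,
\begin{equation}\label{eq:equi}
|(\varphi\otimes\psi)(w)-(\varphi'\otimes\psi')(w)|\leq\Lip(w)\left(\mk(\varphi,\varphi')+\mk(\psi,\psi')\right).
\end{equation}

We claim that every sequence $(w_n)_n$ in $\cA\odot\cB$ with $\|w_n\|+\Lip(w_n)$ bounded has a norm Cauchy subsequence. For $\xi\in\dom(D_1)\odot\dom(D_2)$, the vectors $(D_1\otimes1)w_n\xi$ and $(1\otimes D_2)w_n\xi$ are bounded. Since $D_1$ and $D_2$ have compact resolvents, the vectors $w_n\xi$ lie in a compact set. After a diagonal extraction, we may thus assume that $(w_n)_n$ converges strongly on $\Hil_1\otimes\Hil_2$.

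If this sequence is not norm Cauchy, then differences of its terms give a sequence $(v_n)_n$ which tends to $0$ strongly and has $\inf_n\|v_n\|>0$. Put $z_n=v_n^\ast v_n/\|v_n\|^2$. By the Leibniz rule, $\Lip(z_n)$ is bounded. Moreover, $(\varphi\otimes\psi)(z_n)\to0$ whenever $\varphi$ and $\psi$ are convex combinations of vector states. Such pairs are dense in the compact metric space $\StateSpace(\A)\times\StateSpace(\B)$, because the representations are faithful. By Expression (\ref{eq:equi}), the convergence is uniform. So $(z_n)_n$ is a ghost, and this contradiction proves our claim.

Fix states $\varphi$ and $\psi$. It remains to show that $\{w:\Lip(w)\leq1,\ (\varphi\otimes\psi)(w)=0\}$ is bounded. If not, there are $w_n$ of norm one with $(\varphi\otimes\psi)(w_n)=0$ and $\Lip(w_n)\to0$. Then $\vnorm{w_n}\to0$ by Expression (\ref{eq:equi}), while $(w_n)_n$ has a norm convergent subsequence by our claim. This is again impossible.
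\end{proof}

\section{Conditional expectations on the CAR algebra}

The trace of $\M_N$ controls the norm of a positive matrix up to a factor $N$. With matrix coefficients, the best factor is $N^2$. This familiar gap between the Pimsner-Popa constant \cite{Pimsner86} and its completely positive version already produces a counterexample.

\begin{notation}
Let $N_0=1$, and for $k\geq1$ let $N_k=2^{k!}$ and $n_k=N_k/N_{k-1}$. We write the CAR algebra as $\A=\bigotimes_{k\geq1}\M_{n_k}$. Let $\tau$ be its tracial state, let $\A_k\cong\M_{N_k}$ be the product of the first $k$ factors, and let $\E_k:\A\to\A_k$ be the $\tau$-preserving conditional expectation. On $\Hil=L^2(\A,\tau)$, let $P_k$ be the projection onto $\A_k$, so that $P_kaP_k=\E_k(a)P_k$.

For $s>0$, set $\lambda_0=0$ and $\lambda_k=N_k^s$ for $k\geq1$. Following Christensen and Ivan \cite{Christensen06}, define
\[
D_s=\sum_{k\geq1}\lambda_k(P_k-P_{k-1})=\sum_{j\geq0}(\lambda_{j+1}-\lambda_j)(1-P_j).
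\]
An element of $\A_k$ commutes with $P_j$ for $j\geq k$. So we obtain a spectral triple $(\cA,\Hil,D_s)$, where $\cA$ consists of all the elements of $\A$ which preserve the domain of $D_s$ and have a bounded commutator with it. As $P_k$ has rank $N_k^2$, this triple is $p$-summable for every $p>2/s$.
\end{notation}

\begin{notation}\label{n:entangled}
Let $q_n=\frac1n\sum_{i,j}e_{ij}\otimes e_{ij}\in\M_n\otimes\M_n$, where the $e_{ij}$ are the matrix units. This is a rank one projection, invariant under the flip. It satisfies $\vnorm{q_n}=1/n$ and $(\mathrm{tr}\otimes\id)(q_n)=n^{-2}1$, where $\mathrm{tr}$ is the normalized trace.
\end{notation}

\begin{theorem}\label{t:car}
If $\frac12<s<1$, then $(\cA,\Hil,D_s)$ is metric, and the state space of its product with itself has infinite diameter. If $s>1$, then it is matrix metric.
\end{theorem}

\begin{proof}
Let $z\in\cA\odot\M_m$ and $z_k=((\E_k-\E_{k-1})\otimes\id)(z)$. We write $P_k$ for $P_k\otimes1$. Since $D_sP_0=0$, we have $(P_k-P_{k-1})[D_s\otimes1,z]P_0=\lambda_kz_kP_0$. Therefore
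\[
\|(\tau\otimes\id)(z_k^\ast z_k)\|^{1/2}=\|z_kP_0\|\leq\Lip_1(z)/\lambda_k.
\]
When $m=1$, the left hand side is at least $N_k^{-1/2}\|z_k\|$. As in \cite{Christensen06}, we deduce that
\begin{equation}\label{eq:car}
\|a-\E_k(a)\|\leq\sum_{j>k}N_j^{1/2-s}\,\Lip(a)\qquad(a\in\cA,\ k\geq0).
\end{equation}
So the triple is metric for $s>\frac12$. For general $m$, the left hand side is at least $N_k^{-1}\|z_k\|$, because the trace of $\M_{N}$ is an average of $N^2$ inner automorphisms, one of which is the identity. This gives the analogue of Expression (\ref{eq:car}) for all $m$, with exponent $1-s$. So the triple is matrix metric for $s>1$.

Now let $s<1$. Let $y_k\in\A\odot\A$ be the copy of $q_{n_k}$ located in the $k$-th factor of each copy of $\A$. It commutes with $P_j$ for $j\geq k$. For $j<k$, we have $(\E_j\otimes\id)(y_k)=n_k^{-2}1$. Since $P_j$ and $y_k$ are projections,
\[
\|[P_j,y_k]\|\leq\|P_jy_k\|=\|P_jy_kP_j\|^{1/2}=n_k^{-1}.
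\]
Hence, for $k\geq2$,
\[
\Lip_1(y_k)\leq\sum_{j<k}\frac{\lambda_{j+1}-\lambda_j}{n_k}=\frac{\lambda_k}{n_k}=N_k^{s-1+1/k},
\]
which tends to $0$. By symmetry, $\Lip_2(y_k)$ tends to $0$ too. As $y_k$ is a projection other than $0$ and $1$, there are states which take the values $0$ and $1$ on it. Their distance is at least $(\Lip_1(y_k)+\Lip_2(y_k))^{-1}$.
\end{proof}

\begin{remark}
Let $\frac12<s<1$. For $a\in\cA$, we have $[D_s,\E_k(a)]=P_k[D_s,a]P_k$, so $\Lip\circ\E_k\leq\Lip$. By Expression (\ref{eq:car}) and \cite[Section 2]{ALR}, the stages $(\A_k,\Lip)$ converge to $(\A,\Lip)$ for the propinquity. The diameters of their squares tend to infinity. So the squares have no convergent subsequence, even for Rieffel's quantum Gromov-Hausdorff distance.
\end{remark}

\section{Spectral triples from a recursive choice of commutators}

We now construct metric triples for which a prescribed sequence stays Lipschitz. We first show how to turn a family of commutators into a Dirac operator. The use of a quasicentral approximate unit to obtain a compact resolvent is classical \cite{Baaj83,Voiculescu90}. Throughout this section, $\B$ is a unital separable C*-algebra and $\Cc$ is a unital C*-algebra.

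\begin{lemma}\label{l:assembly}
Let $(\pi_j)_j$ be a countable family of unital representations of $\B$ on separable Hilbert spaces. For each $j$, let $W_j$ be a self-adjoint operator with finite spectrum on the space of $\pi_j$. For $z$ in $\B$, or in the algebraic tensor product of a C*-algebra with $\B$, set
\[
\Sem(z)=\sup_j\|[1\otimes W_j,(\id\otimes\pi_j)(z)]\|.
\]
Let $X\subseteq\B$ be a countable set with dense span on which $\Sem$ is finite. Let $(z_n)_n$ be a sequence of positive contractions in $\Cc\odot\mathrm{span}(X)$ with $\vnorm{z_n}\to0$.

Then there is a spectral triple $(\cB,\Hil,D)$ over $\B$ such that $X\subseteq\cB$, such that $\Sem\leq\Lip_2$ on $\M_m\odot\cB$ for all $m$, and such that $\Lip_2(z_n)\leq\Sem(z_n)+2$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We add to our family a faithful representation on an infinite dimensional separable space, paired with the zero operator. Let $\B$ act on the direct sum $\Kil$ of all these spaces, and let $W=\bigoplus_jW_j$. Choose an orthonormal basis $(\zeta_i)_{i\geq1}$ of $\Kil$ which is a union of eigenbases of the $W_j$. Let $p_l$ be the projection onto the span of $\zeta_1,\ldots,\zeta_l$. By \cite[Section 1]{Arveson77}, for each $k$, the convex hull of $\{p_l:l\geq k\}$ contains operators which commute, as closely as we wish, with any given finite subset of $\B$.

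Enumerate $X$ as $x_1,x_2,\ldots$. We choose alternately operators $e_k$ in these convex hulls and integers $n_1<n_2<\cdots$. First, we choose $e_k$ so that
\[
\|[e_k,x_i]\|\leq2^{-k}\quad(i\leq k)\qquad\text{and}\qquad\|[1\otimes e_k,z_{n_i}]\|\leq2^{-k}\quad(i<k).
\]
Then, as $e_1,\ldots,e_k$ have finite rank, Lemma (\ref{l:rank}) lets us choose $n_k$ so that $\sum_{l\leq k}\|[1\otimes e_l,z_{n_k}]\|\leq1$.

We have $e_k\zeta_i=\zeta_i$ for $k\geq i$, and for each $k$ we have $e_k\zeta_i=0$ when $i$ is large. So $Q=\sum_k(1-e_k)$ is a diagonal operator whose eigenvalues are finite and tend to infinity. On $\Hil=\Kil\oplus\Kil$, with the diagonal action of $\B$, let
\[
D=\begin{pmatrix}Q&W\\W&-Q\end{pmatrix}.
\]
This is a direct sum of self-adjoint $2\times2$ matrices, and its square is $(Q^2+W^2)\oplus(Q^2+W^2)$. So $D$ is self-adjoint with compact resolvent. Let $\cB$ be the algebra of all elements of $\B$ which preserve $\dom(D)$ and have a bounded commutator with $D$. An element belongs to $\cB$ as soon as its commutator with $D$ is bounded as a form on the finitely supported vectors, since these form a core.

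As forms, $[W,x]=\bigoplus_j[W_j,\pi_j(x)]$ and $[Q,x]=-\sum_k[e_k,x]$. Both are bounded for $x\in X$, so $X\subseteq\cB$. The commutator with $W$ is a corner of the commutator with $D$, so $\Sem\leq\Lip_2$. Last,
\[
\Lip_2(z_{n_k})\leq\Sem(z_{n_k})+\sum_{l\geq1}\|[1\otimes e_l,z_{n_k}]\|\leq\Sem(z_{n_k})+2.\qedhere
\]
\end{proof}

The next lemma supplies an analogue of the term $\|a-\E(a)\|$ of \cite{ALR}. What matters is that the ranks are bounded independently of $j$. The cut-off in the proof is the one used for filtered C*-algebras in \cite{Voiculescu90}.

\begin{lemma}\label{l:step}
Let $F\subseteq\B$ be a finite set of self-adjoint elements, and let $\eta>0$. There are a finite dimensional subspace $E\subseteq\B$ and a countable family $(\pi_j,T_j)_j$, where $\pi_j$ is a unital representation on a separable space and $T_j$ is a self-adjoint contraction of rank at most $2\dim E$, such that:
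\begin{enumerate}
\item $\|[T_j,\pi_j(x)]\|\leq\eta$ for all $x\in F$ and all $j$;
\item $\dist(b,E)\leq\sup_j\|[T_j,\pi_j(b)]\|$ for all self-adjoint $b\in\B$.
\end{enumerate}
If $F$ is empty, we may take $E=\C1$.
\end{lemma}

\begin{proof}
Let $V_l$ be the span of the products of at most $l$ elements of $F$, with $V_0=\C1$. Choose an integer $R\geq1$ such that $2\|x\|\leq R\eta$ for all $x\in F$, and let $E=V_{2R}$.

Let $b\notin E$ be self-adjoint. By the Hahn-Banach theorem, there is a self-adjoint functional of norm one which vanishes on $E$ and takes the value $\dist(b,E)$ at $b$. It vanishes at $1$, so its Jordan decomposition has the form $\frac12(\varphi_+-\varphi_-)$ for two states $\varphi_\pm$ which agree on $E$. Let $(\pi_\pm,\xi_\pm)$ be their GNS representations. The formula $U\pi_+(v)\xi_+=\pi_-(v)\xi_-$, for $v\in V_R$, defines a unitary from $\pi_+(V_R)\xi_+$ onto $\pi_-(V_R)\xi_-$. We extend $U$ by zero.

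Let $p_l$ be the projection onto $\pi_+(V_l)\xi_+$, with $p_{-1}=0$, and let $h=\frac1R\sum_{l=0}^{R-1}p_l$. For $x\in F$, the self-adjoint operator $\pi_+(x)$ maps the range of $p_l$ into that of $p_{l+1}$. Thus $[\pi_+(x),p_l]=t_l-t_l^\ast$, where $t_l=(p_{l+1}-p_l)\pi_+(x)(p_l-p_{l-1})$. The $t_l$ have pairwise orthogonal supports and pairwise orthogonal ranges, so $\|[\pi_+(x),h]\|\leq2\|x\|/R\leq\eta$.

Put $S=Uh$. Since $\pi_-(x)U=U\pi_+(x)$ on the range of $h$, we have
\[
\|\pi_-(x)S-S\pi_+(x)\|=\|U[\pi_+(x),h]\|\leq\eta.
\]
On the other hand, $S\xi_+=\xi_-$ and $S^\ast\xi_-=\xi_+$. Hence
\[
\langle(S\pi_+(b)-\pi_-(b)S)\xi_+,\xi_-\rangle=\varphi_+(b)-\varphi_-(b)=2\dist(b,E).
\]
So $\pi=\pi_+\oplus\pi_-$ and $T=\left(\begin{smallmatrix}0&S^\ast\\S&0\end{smallmatrix}\right)$ satisfy (1), the bound on the rank, and $\|[T,\pi(b)]\|\geq\dist(b,E)$.

We make this construction for each $b$ in a countable dense subset of the self-adjoint elements outside $E$. Both sides of (2) are continuous in $b$, so (2) holds in general.
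\end{proof}

We are ready for the recursion. Each new stage is chosen to be negligible on the elements already selected, and each new element is chosen to be negligible for the stages already built.

\begin{theorem}\label{t:prescribe}
Let $(z_n)_n$ be a sequence of positive contractions in $\Cc\odot\B$ with $\vnorm{z_n}\to0$. There is a metric spectral triple $(\cB,\Hil,D)$ over $\B$ such that, for infinitely many $n$, we have $z_n\in\Cc\odot\cB$ and $\Lip_2(z_n)\leq3$.
\end{theorem}

\begin{proof}
Let $(b_i)_{i\geq1}$ be dense in the self-adjoint part of $\B$. We construct finite sets $\emptyset=F_1\subseteq F_2\subseteq\cdots$ of self-adjoint elements, and integers $n_1<n_2<\cdots$.

Suppose that $F_k$ is given, with $z_{n_i}\in\Cc\odot\mathrm{span}(F_k)$ for $i<k$. Apply Lemma (\ref{l:step}) to $F_k$ and some $\eta\leq1/k$. We obtain a subspace $E_k$ and a family $(\pi_{k,j},T_{k,j})_j$, with $E_1=\C1$. Omitting the representations from our notation, we take $\eta$ so small that
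\begin{equation}\label{eq:old}
k\|[1\otimes T_{k,j},z_{n_i}]\|\leq1\qquad\text{for all $j$ and all $i<k$}.
\end{equation}
The operators $T_{l,j}$ with $l\leq k$ have uniformly bounded ranks. By Lemma (\ref{l:rank}), we can thus choose $n_k$ so that
\begin{equation}\label{eq:new}
l\|[1\otimes T_{l,j},z_{n_k}]\|\leq1\qquad\text{for all $j$ and all $l\leq k$}.
\end{equation}
Last, we choose $F_{k+1}\supseteq F_k\cup\{b_k\}$ with $z_{n_k}\in\Cc\odot\mathrm{span}(F_{k+1})$.

Let $\Sem$ be the seminorm of Lemma (\ref{l:assembly}) for the operators $kT_{k,j}$. For $x\in F_k$, the stages $l\geq k$ contribute at most $1$ to $\Sem(x)$, and the earlier stages at most $2k\|x\|$. So $\Sem$ is finite on $X=\bigcup_kF_k$. By Expressions (\ref{eq:old}) and (\ref{eq:new}), $\Sem(z_{n_k})\leq1$ for all $k$. Lemma (\ref{l:assembly}), applied to $(z_{n_k})_k$, gives a spectral triple with $\Lip_2(z_{n_k})\leq3$ for infinitely many $k$.

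For self-adjoint $b\in\cB$ and all $k$, we have $\dist(b,E_k)\leq\Sem(b)/k\leq\Lip(b)/k$. The case $k=1$ shows that the Lipschitz ball is bounded modulo the scalars. The other cases then show that it is totally bounded modulo the scalars. So the triple is metric.
\end{proof}

Over an exact C*-algebra, commutators of infinite rank allow us to control all matrix levels. We use Kirchberg's theorem that exactness is equivalent to the following property: some, and then every, faithful unital representation is a pointwise norm limit of unital completely positive maps which factor, through such maps, through matrix algebras \cite[Sections 2.3 and 3.9]{Brown08}.

\begin{theorem}\label{t:exact}
If $\B$ is exact, then there is a matrix metric spectral triple over $\B$.
\end{theorem}

\begin{proof}
Let $\pi$ be a faithful unital representation on a separable space $\Kil$. Choose unital completely positive maps $\Phi_k:\B\to\Bd{\Kil}$ of finite rank which converge pointwise in norm to $\pi$, with $\Phi_1=\varphi(\cdot)1$ for some state $\varphi$. Write $\Phi_k=V_k^\ast\sigma_k(\cdot)V_k$ for the minimal Stinespring dilation, and let $\delta_k(b)=\sigma_k(b)V_k-V_k\pi(b)$. For self-adjoint $b$,
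\[
\delta_k(b)^\ast\delta_k(b)=\Phi_k(b^2)-\Phi_k(b)\pi(b)-\pi(b)\Phi_k(b)+\pi(b^2)\longrightarrow0.
\]
Let $X=\{b_1,b_2,\ldots\}$ be dense in the self-adjoint part of $\B$. Passing to a subsequence which keeps $\Phi_1$, we may assume that $\|\delta_k(b_i)\|\leq1/k$ for $i<k$.

On the space of $\pi\oplus\sigma_k$, let $W_k=k\left(\begin{smallmatrix}0&V_k^\ast\\V_k&0\end{smallmatrix}\right)$. Its spectrum lies in $\{0,\pm k\}$, and the associated seminorm $\Sem$ is finite on $X$. Since $V_k^\ast\delta_k=\Phi_k-\pi$, we have
\[
\|(\id\otimes(\pi-\Phi_k))(z)\|\leq\Sem(z)/k\qquad(z\in\M_m\odot\B).
\]
Apply Lemma (\ref{l:assembly}) with $z_n=0$. For the resulting triple, the case $k=1$ gives the first condition of Definition (\ref{d:matrix}), and large values of $k$ give the second.
\end{proof}

\section{The class of matrix metric spectral triples}

We now identify the triples, and the C*-algebras, for which products behave well. Recall that a C*-algebra is \emph{subhomogeneous} when its irreducible representations have bounded finite dimension.

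\begin{lemma}\label{l:embed}
If a unital C*-algebra $\B$ is not subhomogeneous, then for each $m$ there is a unital completely positive complete isometry $\theta_m:\M_m\to\B$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an irreducible representation of dimension at least $m$, and let $p$ be a projection of rank $m$ on its space. By Kadison's transitivity theorem, the *-morphism $b\mapsto p\sigma(b)p$ maps $\{b\in\B:[\sigma(b),p]=0\}$ onto $\M_m$. By the Choi-Effros theorem \cite[Appendix C]{Brown08}, it has a unital completely positive right inverse. This inverse is a complete isometry, since its left inverse is a complete contraction.
\end{proof}

\begin{theorem}\label{t:converse}
Let $(\cA,\Hil,D)$ be a metric spectral triple over $\A$, and let $\B$ be any unital separable C*-algebra which is not subhomogeneous. The following are equivalent:
\begin{enumerate}
\item the triple is matrix metric;
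\item its product with every metric spectral triple is metric;
\item its product with every metric spectral triple over $\B$ is metric;
\item it has no matrix ghost.
\end{enumerate}
When these hold, $\A$ is exact.
\end{theorem}

\begin{proof}
Assume (1), and let $(z_n)_n$ be a ghost for our triple and another metric triple. Take $\iota$ and $\Phi$ as in Definition (\ref{d:matrix}). By compressing the second factor to finite dimensional subspaces, we see that the estimate of that definition holds for $z_n$. As $\Phi$ has finite rank, it is a finite sum of maps $\varphi(\cdot)y$ with $\varphi$ a state. So there is a constant $K$, depending on $\Phi$, such that
\[
1=\|z_n\|\leq\|(\Phi\otimes\id)(z_n)\|+\varepsilon\Lip_1(z_n)\leq K\vnorm{z_n}+\varepsilon\Lip_1(z_n).
\]
This fails for small $\varepsilon$ and large $n$. By Theorem (\ref{t:ghost}), (2) holds. Clearly (2) implies (3).

Assume that (4) fails, and let $y_n\in\cA\odot\M_{m_n}$ form a matrix ghost. With the maps of Lemma (\ref{l:embed}), put $z_n=(\id\otimes\theta_{m_n})(y_n)\in\cA\odot\B$. These elements are positive, have norm one, and satisfy $\Lip_1(z_n)\leq\Lip_1(y_n)$ and $\vnorm{z_n}\leq\vnorm{y_n}$. Theorem (\ref{t:prescribe}) gives a metric triple over $\B$ for which a subsequence of $(z_n)_n$ is a ghost. By Theorem (\ref{t:ghost}), (3) fails.

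It remains to prove that (4) implies (1) and exactness. Let $P_N$ be the spectral projection of $D$ for $[-N,N]$, and let $\kappa_N(a)=P_NaP_N$. This is a unital completely positive map into a matrix algebra. We use the same symbols for the amplifications of these objects.

\emph{Step 1. For each $\varepsilon>0$, there is $N$ such that, for all $m$ and all $z\in\cA\odot\M_m$,}
\begin{equation}\label{eq:norming}
\|z\|\leq(1+\varepsilon)\max\{\|\kappa_N(z)\|,\varepsilon\Lip_1(z)\}.
\end{equation}

Suppose otherwise. Then for each $N$ there is $z_N$ of norm one with $\|\kappa_N(z_N)\|\leq(1+\varepsilon)^{-1}$ and $\Lip_1(z_N)\leq1/\varepsilon$. Replacing $z_N$ by $\left(\begin{smallmatrix}0&z_N\\z_N^\ast&0\end{smallmatrix}\right)$, we may assume that it is self-adjoint. Let $f$ be smooth and compactly supported, with values in $[0,1]$, equal to $1$ at $\pm1$, and equal to $0$ on $[-(1+\varepsilon)^{-1},(1+\varepsilon)^{-1}]$. Then $y_N=f(z_N)$ is positive of norm one, and $\Lip_1(y_N)$ is bounded by Expression (\ref{eq:calculus}).

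Fix $M$. For any matrix $w$ over $\cA$,
\[
\|(1-P_N)wP_M\|\leq\frac1N\|(D\otimes1)wP_M\|\leq\frac{\Lip_1(w)+M\|w\|}{N}.
\]
So $(1-P_N)z_N^jP_M\to0$ in norm as $N\to\infty$, for each $j$. We also have
\[
z_N^{j+1}P_M-\kappa_N(z_N)z_N^jP_M=(1-P_N)z_N^{j+1}P_M+P_Nz_N(1-P_N)z_N^jP_M.
\]
By induction on $j$, it follows that $(z_N^j-\kappa_N(z_N)^j)P_M\to0$. We approximate $f$ uniformly by polynomials on $[-1,1]$. Since $f(\kappa_N(z_N))=0$, we obtain $\|y_NP_M\|\to0$.

Now choose arbitrary states $\psi_N$ on the matrix factors, and let $a_N=(\id\otimes\psi_N)(y_N)$. The numbers $\|a_N\|$ and $\Lip(a_N)$ are bounded. As our triple is metric, $(a_N)_N$ is relatively compact in norm. Since $a_NP_M\to0$ for each $M$, its only cluster point is $0$. So $\|a_N\|\to0$, and as the $\psi_N$ were arbitrary, $\vnorm{y_N}\to0$. Thus $(y_N)_N$ is a matrix ghost, contrary to (4).

\emph{Step 2. The first condition of Definition (\ref{d:matrix}) holds.}

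Fix a state $\varphi$. As the triple is metric, there is $C_0$ such that $\|a\|\leq C_0\Lip(a)$ whenever $\varphi(a)=0$. Let $N$ be given by Step 1 for $\varepsilon=1$, and let $r$ be the rank of $P_N$. Let $z\in\cA\odot\M_m$ satisfy $(\varphi\otimes\id)(z)=0$. Every slice of $z$ by a functional of norm one on $\M_m$ has norm at most $C_0\Lip_1(z)$. So $\kappa_N(z)$ is an $r\times r$ matrix whose entries, in $\M_m$, have norm at most $C_0\Lip_1(z)$. By Expression (\ref{eq:norming}), $\|z\|\leq C\Lip_1(z)$ with $C=2\max\{rC_0,1\}$.

\emph{Step 3. The second condition of Definition (\ref{d:matrix}) holds.}

Let $\varepsilon>0$, let $N$ be given by Step 1, and let $r$ be the rank of $P_N$. By Expression (\ref{eq:norming}), the map $(\kappa_N(a),\varepsilon[D,a])\mapsto a$ is well defined on a subspace of $\M_r\oplus\Bd{\Hil}$, and its completely bounded norm is at most $1+\varepsilon$. Extend it to $\M_r\oplus\Bd{\Hil}$, with values in $\Bd{\Hil}$ and the same bound, by Wittstock's theorem \cite[Appendix B]{Brown08}. Restricting to the two summands gives maps $\theta$ and $\Theta$, of completely bounded norm at most $1+\varepsilon$, such that
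\[
a=\theta(\kappa_N(a))+\varepsilon\Theta([D,a])\qquad(a\in\cA).
\]
Taking $a=1$ shows that $\theta$ is unital. At every matrix level,
\[
\|z-\theta(\kappa_N(z))\|\leq\varepsilon(1+\varepsilon)\Lip_1(z).
\]
These properties persist when we replace $\theta$ by $x\mapsto\frac12(\theta(x)+\theta(x^\ast)^\ast)$, so we may assume that $\theta$ is self-adjoint.

A unital self-adjoint map into $\Bd{\Hil}$, of completely bounded norm at most $1+\varepsilon$, is within $2\varepsilon$ of a unital completely positive map in that norm \cite[Appendix B]{Brown08}. Let $\theta'$ be such a map for $\theta$, and put $\Phi=\theta'\circ\kappa_N$. The map $(\theta-\theta')\circ\kappa_N$ vanishes on the scalars, so Step 2 gives
\[
\|z-\Phi(z)\|\leq\varepsilon(1+\varepsilon+2C)\Lip_1(z).
\]
As $\varepsilon$ is arbitrary, (1) follows. The maps $\Phi$ factor through matrix algebras and converge pointwise to the representation of $\A$ as $\varepsilon\to0$. So $\A$ is exact.
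\end{proof}

The appearance of exactness is in line with the work of Kerr and Li \cite{Kerr09}, who showed that it governs matrix approximations for the operator Gromov-Hausdorff distance. We can now state our main result about C*-algebras.

\begin{theorem}\label{t:algebras}
Let $\A$ and $\B$ be unital separable C*-algebras.
\begin{enumerate}
\item Every product of a metric triple over $\A$ and a metric triple over $\B$ is metric if and only if $\A$ or $\B$ is subhomogeneous.
\item The square of every metric triple over $\A$ is metric if and only if $\A$ is subhomogeneous.
\item There is a metric triple over $\A$ whose product with every metric triple is metric if and only if $\A$ is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the irreducible representations of $\A$ have dimension at most $r$. Applying Lemma (\ref{l:rank}) in each of them, with the factors exchanged, gives $\|z\|\leq r\vnorm{z}$ for positive $z\in\A\otimes\M_m$. So no triple over $\A$ has a matrix ghost. By Theorem (\ref{t:converse}), this proves the sufficiency in (1) and (2).

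Suppose now that neither algebra is subhomogeneous. Let $\theta_n:\M_n\to\A$ and $\theta'_n:\M_n\to\B$ be given by Lemma (\ref{l:embed}). With Notation (\ref{n:entangled}), put $z_n=(\theta_n\otimes\theta'_n)(q_n)$. This element is positive of norm one, and $\vnorm{z_n}\leq1/n$. Apply Theorem (\ref{t:prescribe}) to $\B$. Then apply it to $\A$, with the factors exchanged, and to the subsequence just obtained. We get two metric triples and a subsequence which lies in $(\A\odot\cB)\cap(\cA\odot\B)=\cA\odot\cB$, and on which $\Lip_1$ and $\Lip_2$ are at most $3$. It is a ghost, so the product is not metric.

When $\A=\B$, we take $\theta'_n=\theta_n$. Then $z_n$ is invariant under the flip, and one application of Theorem (\ref{t:prescribe}) gives a metric triple whose square has a ghost. This completes the proof of (1) and (2).

Assertion (3) follows from Theorems (\ref{t:exact}) and (\ref{t:converse}).
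\end{proof}

In particular, each Bunce-Deddens algebra and each quantum torus with an irrational parameter carries metric triples of both kinds. We also obtain a necessary condition for the crossed product constructions of \cite{Hawkins13,Austad25} to preserve the metric property.

\begin{corollary}
Let $G$ be a countable group with a proper length function, and suppose that Connes' triple over $C^\ast_{\mathrm{red}}(G)$ is metric. If the crossed product triple of \cite{Hawkins13} is metric for every action of $G$ which preserves a metric spectral triple, then Connes' triple is matrix metric and $G$ is exact.
\end{corollary}

\begin{proof}
For the trivial action, the crossed product triple is the product of the given triple with Connes' triple. We apply Theorem (\ref{t:converse}).
\end{proof}

\section{C*-algebras with no metric product}

When one factor is exact, a suitable Dirac operator repairs the product. We conclude by showing that, in general, nothing does. The projections we use are those behind Wassermann's nonexact C*-algebras \cite{Wassermann91} and the counterexamples of \cite{Higson02}. The new point is that they are uniformly Lipschitz for every Dirac operator.

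\begin{notation}
Let $\Gamma$ be a countable group with property (T), and let $\A=C^\ast(\Gamma)$ be its full C*-algebra. There are a finite set $S\subseteq\Gamma$ and $\kappa>0$ such that, in every unitary representation,
\begin{equation}\label{eq:kazhdan}
\kappa\|X\|\leq\max_{s\in S}\|sX-X\|
\end{equation}
for every vector $X$ orthogonal to the invariant vectors. For each irreducible representation $\sigma$ of finite dimension $d$, there is a central projection $p_\sigma\in\A$ which acts, in every representation, as the projection onto the $\sigma$-isotypic subspace, and $\sigma$ identifies $p_\sigma\A$ with $\M_d$ \cite[Section 17.2]{Brown08}.

Let $\bar\sigma$ be the conjugate representation. We denote by $e_\sigma\in p_\sigma\A\odot p_{\bar\sigma}\A$ the rank one projection onto the invariant vectors of $\sigma\otimes\bar\sigma$.
\end{notation}

\begin{lemma}\label{l:kazhdan}
For every spectral triple $(\cA,\Hil,D)$ over $\A$, each $p_\sigma\A$ is contained in $\cA$, and $\sup_\sigma\Lip_1(e_\sigma)<\infty$.
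\end{lemma}

\begin{proof}
Choose a self-adjoint $x\in\cA$ with $\|x-p_\sigma\|<\frac14$. Since $p_\sigma$ is central, it equals $f(x)$ for a smooth compactly supported $f$. So $p_\sigma\in\cA$ by Expression (\ref{eq:calculus}). Then $p_\sigma\cA$ is dense in the finite dimensional space $p_\sigma\A$, hence equal to it.

For each $s\in S$, choose $x_s\in\cA$ with $\|x_s-s\|\leq\kappa/4$, and let $C=\max_s\Lip(x_s)$. These choices do not depend on $\sigma$.

We may compute $\Lip_1(e_\sigma)$ with the second factor represented by $\bar\sigma$. Identify $\Hil\otimes\overline{\C^d}$ with the space of linear maps $\C^d\to\Hil$, with its Hilbert-Schmidt norm $\|\cdot\|_2$. An element $g\in\Gamma$ acts by $V\mapsto gV\sigma(g)^{-1}$, and $D\otimes1$ acts by $V\mapsto DV$. The operator $e_\sigma$ is the projection onto the invariant vectors. These are the maps $V$ such that $aV=V\sigma(a)$ for all $a\in\A$.

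The commutator $[D\otimes1,e_\sigma]$ is skew-adjoint and off-diagonal with respect to $e_\sigma$. Its norm is thus the norm of the map $V\mapsto(1-e_\sigma)(DV)$ on the invariant vectors $V$ in the domain of $D\otimes1$. These vectors are dense in the range of $e_\sigma$, since $e_\sigma$ preserves that domain.

Fix such a $V$, and let $X=(1-e_\sigma)(DV)$. Both $V$ and $DV-X$ are invariant. Therefore
\[
x_sX-X\sigma(x_s)=x_sDV-DV\sigma(x_s)=x_sDV-Dx_sV=-[D,x_s]V.
\]
By our choice of $x_s$,
\[
\|sX-X\sigma(s)\|_2\leq C\|V\|_2+\frac\kappa2\|X\|_2.
\]
As $X$ is orthogonal to the invariant vectors, Expression (\ref{eq:kazhdan}) gives $\|X\|_2\leq2C\kappa^{-1}\|V\|_2$. Hence $\Lip_1(e_\sigma)\leq2C/\kappa$.
\end{proof}

\begin{theorem}\label{t:kazhdan}
Let $\Gamma$ be an infinite, countable, residually finite group with property (T), such as $SL_3(\Z)$. The product of two spectral triples over $C^\ast(\Gamma)$ is never metric.
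\end{theorem}

\begin{proof}
The finite quotients of $\Gamma$ provide infinitely many inequivalent finite dimensional irreducible representations $\sigma$. The corresponding projections $e_\sigma$ are nonzero and pairwise orthogonal. The flip exchanges $e_\sigma$ and $e_{\bar\sigma}$. So, by Lemma (\ref{l:kazhdan}) applied to both triples, these projections belong to the algebra of the product and $\Lip_1(e_\sigma)+\Lip_2(e_\sigma)$ is bounded. They are at mutual distance $1$, so no sequence of distinct ones has a norm convergent subsequence. Thus the product is not metric.
\end{proof}

\begin{remark}
This is not caused by a lack of metric triples on the factors: Theorem (\ref{t:prescribe}), with $z_n=0$, provides some. Note also that all our negative results survive if the product is given a larger domain, such as the algebra of all elements with a bounded commutator, since this only enlarges the Lipschitz ball.

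We do not characterize the pairs of nonexact C*-algebras for which at least one product is metric. For instance, we do not know whether there is such a product for two copies of the full C*-algebra of a nonabelian free group.
\end{remark}

\end{document}
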